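\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\DS}{\mathcal{DS}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\te}{\tilde{e}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ct}{ct}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theo]{Assumption}
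\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{A direct classification of submodules of the disoriented skein category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salmasian, Savage and Shen proved that the submodules of a module category $\cM$ generated by a twisted cylinder twist correspond to the submodules of $\cM(\one,-)$, and they classified the submodules of the disoriented skein category.  We give simpler proofs of both theorems.  The classification is deduced from one identity for a Jucys--Murphy element, which turns it into a question about adding and removing dominoes.  The argument needs neither decomposition numbers of Brauer algebras nor specialization to $q=1$.  It classifies the submodules over any field, provided that $q$ is not a root of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

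The kernel of a functor between module categories is a submodule.  Classifying the submodules of a diagrammatic module category therefore amounts to proving a second fundamental theorem of invariant theory for all of its realizations at once.  For a rigid monoidal category $\cC$, Coulembier \cite{Cou18}, building on \cite{AK02}, identified tensor ideals with submodules of $\cC(\one,-)$ and used this to find all tensor ideals in several Deligne categories.

Salmasian, Savage and Shen \cite{SSS26a} carried this program over to module categories.  Their structural theorem \cite[Th.~3.3]{SSS26a} is a submodule correspondence for module categories generated by a twisted cylinder twist.  Their classification theorem \cite[Th.~8.9, Cor.~8.11]{SSS26a} concerns the disoriented skein category $\DS(q,q^d)$ of \cite{SSS25}.  It says that the submodules form a chain, determines the objects and a generator of each, and identifies them with the kernels of the functors to modules over iquantum superalgebras.

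The purpose of the present paper is to prove both theorems more simply.  The original proof of the correspondence is already short, and the saving there is modest.  The main saving is in the classification.  The only earlier proof that we know of develops criteria for decategorification to be bijective, organizes them into the six axioms of a \emph{pagoda}, and verifies these axioms by lifting idempotents from $q=1$.  At $q=1$ it invokes \cite[Lem.~6.1.4]{Cou18}, which depends on the decomposition numbers of the Brauer algebras.  We use none of these steps.

The idea is to decompose $\DS(\one,-)$ under the Iwahori--Hecke algebras, which are semisimple, instead of the $q$-Brauer algebras, which are not.  Each partition with even parts then occurs exactly once.  A cup adds a horizontal domino.  A cap removes a horizontal domino, unless the right-hand box of that domino has content $1-d$.  These exceptional boxes lie on one diagonal, and this is why the submodules form a chain.

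Section~\ref{sec:corr} proves the correspondence, and Section~\ref{sec:DS} collects some relations in $\DS$.  Section~\ref{sec:unit} proves the domino rule, which already gives the lattice of submodules.  Section~\ref{sec:indec} contains the two facts about indecomposable objects needed to describe the submodules, and Section~\ref{sec:class} completes the classification.  Apart from the identification with kernels, the classification holds over any field when $q$ is not a root of unity, as was expected in \cite[Rem.~8.2]{SSS26a}.

No result of \cite{SSS26a} is used.  We rely on the basis theorem, the description of the endomorphism algebras, and the functors in \cite{SSS25}, and on standard facts about semisimple Hecke algebras, Littlewood--Richardson coefficients and Schur--Weyl duality.  Each is stated where it is needed.

Several of our ideas have precedents.  The closest in strategy is the work of Derksen and Makam \cite{DM19}, who classify the ideals of the initial wheeled PROP by following Specht modules through tensor products and contractions.  At $q=1$, the scalars in our domino rule are the factors of the Gram eigenvalues of Hanlon and Wales \cite{HW89}, which were related to Jucys--Murphy elements by Zinn-Justin \cite{ZJ10}.  The presentation of the Hecke module in Section~\ref{sec:unit} is Wenzl's \cite[\S1]{Wen12}.  Its classical decomposition is due to Thrall \cite{Thr42}, and we adapt the inductive proof of James and Saxl; see \cite{Sax81}.  Jucys--Murphy elements for $q$-Brauer algebras were constructed in \cite{RSS24}.  Our central elements are modelled on those of Nazarov \cite{Naz96}, and they give a $q$-analogue of the pairing of contents in \cite{CDM09}.

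\section{Submodule correspondence}\label{sec:corr}

In this section $\kk$ is a commutative ring, and $\cC$ is a $\kk$-linear rigid strict monoidal category with braiding $\beta$.  We let $\cM$ be a strict right $\cC$-module category with the same objects as $\cC$, the action on objects being the tensor product.  A morphism $g$ of $\cC$ is viewed as the morphism $1_\one \otimes g$ of $\cM$.  A product $f \otimes g$ is only ever formed with $g$ in $\cC$.

A \emph{submodule} of $\cM$ is an ideal $\cN$ of the $\kk$-linear category $\cM$ that is closed under $f \mapsto f \otimes 1_Z$ for all objects $Z$.  A \emph{submodule} of $\cM(\one,-)$ is a submodule over the path algebra of $\cM$ or, equivalently, a $\kk$-linear subfunctor.  For $a \in \cM(X,Y)$ and an object $W$, put
\[
    a^+_W := \beta_{Y,W} (a \otimes 1_W) \beta_{W,X} \colon W \otimes X \to W \otimes Y.
\]
Then $a^+_\one = a$, and the hexagon identities give
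\begin{equation} \label{hex}
    a^+_{W \otimes Z} = (1_W \otimes \beta_{Y,Z}) (a^+_W \otimes 1_Z) (1_W \otimes \beta_{Z,X}).
\end{equation}

\begin{assumption} \label{twist}
    There is a braided monoidal involution $\natural$ of $\cC$ such that $\cM$ is generated, as a $\cC$-module, by a \emph{$\natural$-cylinder twist} in the sense of \cite{BK19}.  This is a family of isomorphisms $\tau_X \in \cM(X,X^\natural)$ satisfying
    \[
        \tau_Y g = g^\natural \tau_X \quad \text{for } g \in \cC(X,Y),
        \qquad
        \tau_{W \otimes X} = (\tau_X)^+_{W^\natural} (\tau_W \otimes 1_X).
    \]
\end{assumption}

\begin{theo}[{\cite[Th.~3.3]{SSS26a}}] \label{corr}
    Under Assumption~\ref{twist}, the map $\Psi \colon \cN \mapsto \cN(\one,-)$ is an isomorphism from the poset of submodules of $\cM$ to the poset of submodules of $\cM(\one,-)$.
\end{theo}

We deduce this from a statement that involves only the reflection equation.  Part~\ref{refl1} belongs to the theory of braided module categories, for which see \cite{SSS26b}.  In part~\ref{refl2}, the use of the generated submodule follows a remark on monoidal categories in \cite[\S3.1]{Cou18}.

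\begin{prop} \label{refl}
    Suppose that $\cM$ is generated, as a $\cC$-module, by a family $G$ of isomorphisms and their inverses, and that
    \begin{equation} \label{RE}
        a^+_{W'} (f \otimes 1_X) = (f \otimes 1_Y) a^+_W
    \end{equation}
    for all $a \colon X \to Y$ and $f \colon W \to W'$ in $G$.  Then
    \begin{enumerate}
        \item \label{refl1} for $a \in G$, the morphism $a^+_W$ is natural in $W \in \cM$;
        \item \label{refl2} $\Psi$ is an isomorphism of posets.
    \end{enumerate}
\end{prop}

\begin{proof}
    (a) The morphisms $f$ satisfying \eqref{RE} include those of $\cC$.  They are closed under linear combinations, composites and inverses, and, by \eqref{hex}, under $- \otimes 1_Z$.  Hence all morphisms of $\cM$ satisfy \eqref{RE}.

    (b) Every $h \in \cM(X,Y)$ is the component $\hat{h}_\one$ of some natural transformation $\hat{h} \colon - \otimes X \Rightarrow - \otimes Y$ of endofunctors of $\cM$.  Indeed, this property is preserved by the operations just listed, it is clear for morphisms of $\cC$, and it holds for $a^{\pm 1}$, $a \in G$, by (a).

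    Let $N$ be a submodule of $\cM(\one,-)$.  The submodule $\cN$ of $\cM$ that it generates is spanned by the composites $g (f \otimes 1_Z) h$ with $f \in N(W)$ for some $W$.  If such a composite has domain $\one$, then
    \[
        g (f \otimes 1_Z) h = g (f \otimes 1_Z) \hat{h}_\one = g \hat{h}_W f \in N.
    \]
    Thus $\Psi(\cN) = N$, and $\Psi$ is surjective.  Next, the mutually inverse maps
    \begin{equation} \label{bend}
        \cM(X,Y) \leftrightarrows \cM(\one, Y \otimes X^\vee), \qquad
        f \mapsto (f \otimes 1) \operatorname{coev}_X, \qquad
        g \mapsto (1 \otimes \operatorname{ev}_X)(g \otimes 1_X),
    \end{equation}
    preserve every submodule.  So $\cN \subseteq \cN'$ if and only if $\Psi(\cN) \subseteq \Psi(\cN')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corr}]
    Expanding both sides of $\beta_{W^\natural,X^\natural} \tau_{W \otimes X} = \tau_{X \otimes W} \beta_{W,X}$ and cancelling $\beta_{W^\natural,X^\natural}$ gives \eqref{RE} for $a = \tau_X$ and $f = \tau_W$.  Now apply Proposition~\ref{refl}.
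\end{proof}

\section{The disoriented skein category}\label{sec:DS}

From now on $\kk$ is a field, $q \in \kk^\times$ is not a root of unity, and $d \in \Z$.  We set
\[
    t = q^d, \qquad z = q-q^{-1}, \qquad \delta = (t-t^{-1})/z, \qquad \rho = q^{d-1}.
\]

\subsection{Definitions and background}

The oriented skein category $\OS = \OS(q,t)$ is the $\kk$-linear ribbon category of framed oriented tangles, modulo three relations.  Writing $V = \mathord{\uparrow}$, $V^* = \mathord{\downarrow}$ and $T = \beta_{V,V}$, these say that $T - T^{-1} = z$, that a positive curl equals $t$, and that a circle equals $\delta$.  As a monoidal category, $\OS$ is generated by $T^{\pm 1}$ and the cups and caps
\[
    \eta \colon \one \to V^* \otimes V, \quad
    \epsilon \colon V^* \otimes V \to \one, \quad
    \eta' \colon \one \to V \otimes V^*, \quad
    \epsilon' \colon V \otimes V^* \to \one.
\]
Rotating the curl and skein relations gives
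\begin{equation} \label{rot}
    \beta_{V,V^*} \eta' = t^{-1} \eta, \qquad
    \epsilon \beta_{V,V^*} = t^{-1} \epsilon', \qquad
    \beta_{V,V^*} \beta_{V^*,V} = 1 - z t^{-1} \eta \epsilon.
\end{equation}

The disoriented skein category $\DS = \DS(q,t)$ of \cite[Def.~2.1]{SSS25} is the right $\OS$-module category generated by an isomorphism $\varphi \colon V^* \to V$, subject to \eqref{RE} for $a = f = \varphi$ and to
\begin{equation} \label{curl}
    T \cu = q \cu, \quad \ca T = q \ca,
    \qquad \text{where} \quad
    \cu := (\varphi \otimes 1_V) \eta, \quad \ca := \epsilon (\varphi^{-1} \otimes 1_V).
\end{equation}
In particular, Proposition~\ref{refl} applies with $G = \{\varphi\}$.

Write $V^r = V^{\otimes r}$, and let $T_i \in \End_{\DS}(V^r)$ be the crossing $T$ on strands $i$ and $i+1$.  Let $H_r$ be the Iwahori--Hecke algebra with generators $T_1,\dotsc,T_{r-1}$.  Let $J_r$ be the two-sided ideal of $\End_{\DS}(V^r)$ generated by $\cu\ca \otimes 1$, with $J_0 = J_1 = 0$.  We use two facts from \cite{SSS25}.
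\begin{itemize}
    \item The space $\DS(V^r,V^s)$ has a basis indexed by the perfect matchings of $r+s$ points \cite[Th.~7.1]{SSS25}.
    \item The algebra $\End_{\DS}(V^r)$ is the $q$-Brauer algebra \cite[Prop.~7.5]{SSS25}.  That algebra is obtained from $H_r$ by adjoining the generator $\cu\ca \otimes 1$, subject to relations in which every term involves this generator.  Hence $\End_{\DS}(V^r) = H_r \oplus J_r$.  We write $\pi$ for the projection onto $H_r$.
\end{itemize}

We also use the representation theory of $H_r$ for $q$ not a root of unity; see \cite{Mat99}.  The algebra is split semisimple, with simple modules $S^\lambda$, $\lambda \vdash r$, and each $T_i$ acts on $S^{(r)}$ by $q$.  The branching and Littlewood--Richardson rules are those of the symmetric groups.  The box $\square$ in row $i$ and column $k$ has content $\ct(\square) = k-i$.  The Jucys--Murphy element $L_r = T_{r-1} \dotsm T_1 T_1 \dotsm T_{r-1}$ acts by $q^{2\ct(\square)}$ on the $H_{r-1}$-summand $S^{\lambda - \square}$ of $S^\lambda$.  The automorphism $T_i \mapsto T_{r-i}$ is inner, so these statements remain true if the strands are numbered from right to left.

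\subsection{Cups, caps and dots}

Alongside $\varphi^+_W$, define
\begin{gather*}
    \varphi^-_W := \beta_{W,V}^{-1} (\varphi \otimes 1_W) \beta_{V^*,W}^{-1}, \qquad
    x_W := \rho\, \varphi^+_W (\varphi^-_W)^{-1} \in \End_{\DS}(W \otimes V),
    \\
    \cu^\pm_W := (\varphi^\pm_W \otimes 1_V)(1_W \otimes \eta), \qquad
    \ca^\pm_W := (1_W \otimes \epsilon) \big( (\varphi^\pm_W)^{-1} \otimes 1_V \big).
\end{gather*}
Sliding $\eta$ and $\epsilon$ across $W$ gives
\begin{equation} \label{slide}
    \begin{aligned}
        \cu^+_W &= (\beta_{V,W} \otimes 1)(1 \otimes \beta_{W,V}^{-1})(\cu \otimes 1_W), &\quad
        \ca^+_W &= (\ca \otimes 1_W)(1 \otimes \beta_{W,V})(\beta_{V,W}^{-1} \otimes 1),
        \\
        \cu^-_W &= (\beta_{W,V}^{-1} \otimes 1)(1 \otimes \beta_{V,W})(\cu \otimes 1_W), &
        \ca^-_W &= (\ca \otimes 1_W)(1 \otimes \beta_{V,W}^{-1})(\beta_{W,V} \otimes 1).
    \end{aligned}
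\end{equation}
When $W$ is fixed, we drop it from the notation, and we write $T$, $x'$ and $x''$ for the endomorphisms $1_W \otimes T$, $x_W \otimes 1_V$ and $x_{W \otimes V}$ of $W \otimes V^2$.

\begin{lem} \label{dots}
    The morphisms $\varphi^\pm_W$, $\cu^\pm_W$, $\ca^\pm_W$ and $x_W$ are natural in $W \in \DS$.  In particular, $x'$ and $x''$ commute.  Moreover,
    \begin{gather}
        T \cu^+ = q \cu^-, \qquad \ca^- T = q \ca^+, \qquad
        x'' = T (x' - z q^{-1} \cu^+ \ca^-) T, \label{rel1}
        \\
        x' \cu^- = \rho \cu^+, \qquad \ca^+ x' = \rho \ca^-, \qquad
        x'' \cu^+ = \rho^{-1} \cu^-, \qquad \ca^- x'' = \rho^{-1} \ca^+. \label{rel2}
    \end{gather}
\end{lem}

\begin{proof}
    In \eqref{slide}, the braid relation moves $T$ across $W$ and onto $\cu$ or $\ca$.  So \eqref{curl} gives the first two relations in \eqref{rel1}.  Since $\varphi^+$ is natural by Proposition~\ref{refl}, so are $\cu^+$, $\cu^- = q^{-1} T \cu^+$ and $\varphi^- = (1 \otimes \epsilon')(\cu^- \otimes 1_{V^*})$, and hence so are $\ca^\pm$ and $x$.

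    By \eqref{hex} and its analogue for the reverse braiding,
    \[
        x'' = \rho\, T (\varphi^+ \otimes 1)(1_W \otimes \beta_{V,V^*} \beta_{V^*,V}) \big( (\varphi^-)^{-1} \otimes 1 \big) T.
    \]
    With \eqref{rot}, this gives the third relation in \eqref{rel1}.  The first two relations in \eqref{rel2} hold by definition.  Finally, $\ca^\pm \cu^\pm = \delta$, so $x'' \cu^+ = q^2 (\rho - z q^{-1} \delta) \cu^- = \rho^{-1} \cu^-$, and likewise for $\ca^- x''$.
\end{proof}

Define isomorphisms $\iota_W$, from each object $W$ to a power of $V$, by
\[
    \iota_\one = 1_\one, \qquad
    \iota_{W \otimes V} = \iota_W \otimes 1_V, \qquad
    \iota_{W \otimes V^*} = (\iota_W \otimes 1_V) \varphi^+_W.
\]
For $f \colon W \to W'$, put $\overline{f} = \iota_{W'} f \iota_W^{-1}$.  By naturality, $\overline{f \otimes 1_V} = \overline{f \otimes 1_{V^*}} = \overline{f} \otimes 1_V$.

\begin{lem} \label{upward}
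    \begin{enumerate}
        \item \label{upward1} The full subcategory of $\DS$ on the objects $V^r$ is generated, as a $\kk$-linear category, by the morphisms $T_i$, $\cu \otimes 1$ and $\ca \otimes 1$.
        \item \label{upward2} There is a linear bijection $\Theta \colon \End_{\DS}(V^r) \to \DS(\one,V^{2r})$ that maps $\cN(V^r,V^r)$ onto $\cN(\one,V^{2r})$ for every submodule $\cN$, and satisfies $\Theta(T_i f) = T_i \Theta(f)$ and $\Theta(f T_i) = T_{2r-i} \Theta(f)$.
    \end{enumerate}
\end{lem}

\begin{proof}
    (a) The functor $f \mapsto \overline{f}$ is the identity on this subcategory, and $\overline{\varphi} = 1_V$.  By \eqref{hex} and \eqref{rot}, it sends $1_W \otimes g$, for $g = T, \eta, \epsilon, \eta', \epsilon'$, to $T$, $\cu^+$, $\ca^+$, $t^{-1} T \cu^+$, $t \ca^+ T^{-1}$, respectively.  Now use \eqref{slide}.

    (b) Let $\Theta(f) = \overline{(f \otimes 1) \operatorname{coev}_{V^r}}$; see \eqref{bend}.  Only the last formula needs proof.  Sliding $T_i$ around the nested cups turns it into $\beta_{V^*,V^*}$ on strands $2r-i$ and $2r-i+1$.  So we must show that $\overline{B} = T$ for $B = 1_W \otimes \beta_{V^*,V^*}$.  By naturality, $F := \varphi^+_{W \otimes V} (\varphi^+_W \otimes 1)$ equals $(\varphi^+_W \otimes 1) \varphi^+_{W \otimes V^*}$.  By \eqref{hex}, this reads $F = TK = KB$, where $K = (\varphi^+_W \otimes 1)(1_W \otimes \beta_{V,V^*})(\varphi^+_W \otimes 1)$.  Hence $FB = TF$, as required.
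\end{proof}

\section{The domino rule}\label{sec:unit}

In this section we find all submodules of $\DS(\one,-)$.  Every object is isomorphic to some $V^r$.  So, by Lemma~\ref{upward}\ref{upward1}, a submodule is the same thing as a family of $H_{2r}$-submodules of the spaces
\[
    C_r := \DS(\one,V^{2r}), \qquad \dim C_r = (2r-1)!!,
\]
that is stable under $\cu \otimes 1$ and $\ca \otimes 1$.

For fixed $r \ge 1$, let $H^{(k)} \subseteq H_{2r}$ be the subalgebra generated by the $T_i$ with $i \ge k$.  We identify $H^{(3)}$ with $H_{2r-2}$, so that $\cu \otimes 1$ and $\ca \otimes 1$ are $H_{2r-2}$-linear.  For $1 \le k \le 2r-1$, put
\[
    b_k = T_k^{-1} \dotsm T_3^{-1} T_2^{-1}, \qquad
    b_k^* = T_2^{-1} T_3^{-1} \dotsm T_k^{-1} \qquad (b_1 = b_1^* = 1).
\]
Then $H^{(2)} = \bigoplus_k b_k H^{(3)}$, which equals $H^{(3)} + H^{(3)} T_2^{-1} H^{(3)}$ when $r \ge 2$.

\subsection{Decomposition under the Hecke algebra}

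\begin{lem}[{cf.\ \cite[\S1]{Wen12}}] \label{ind}
    For $r \ge 1$, the module $S^{(2r)}$ occurs in $C_r$, and we have an isomorphism of $H^{(2)}$-modules
    \begin{equation} \label{indiso}
        H^{(2)} \otimes_{H^{(3)}} C_{r-1} \xrightarrow{\cong} C_r, \qquad
        h \otimes g \mapsto h (\cu \otimes 1) g.
    \end{equation}
\end{lem}

\begin{proof}
    Suppose that a vector $v$ in some $H_{2r}$-module satisfies
    \begin{equation} \label{wenzl}
        T_{2i-1} v = q v \quad (1 \le i \le r), \qquad
        T_{2i-1}^{-1} T_{2i}^{-1} v = T_{2i+1}^{-1} T_{2i}^{-1} v \quad (1 \le i < r).
    \end{equation}
    We claim that $H_{2r} v = H^{(2)} v$ and that this space has dimension at most $(2r-1)!!$.  This is clear for $r=1$.  For $r \ge 2$, induction gives $H^{(3)} v = H^{(4)} v$, so $H^{(2)} v = H^{(3)} v + H^{(3)} T_2^{-1} v$.  This space is stable under $T_1^{-1}$, by \eqref{wenzl} and because $T_1$ commutes with $H^{(3)}$.  Its dimension is at most $(2r-1) \dim H^{(3)} v$.  The claim follows.

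    Let $v_0 = 1_\one$ and $v_r = (\cu \otimes 1) v_{r-1} \in C_r$.  Naturality of $\cu^+$ and \eqref{slide} give $v_2 = \cu^+_{V^2} \circ \cu = T_2 T_1 T_3^{-1} T_2^{-1} v_2$.  Together with \eqref{curl}, this shows that $v_r$ satisfies \eqref{wenzl}.  The family of spaces $H_{2r} v_r = H^{(2)} (\cu \otimes 1) v_{r-1}$ is stable under $\cu \otimes 1$.  It is also stable under $\ca \otimes 1$, since $\ca \cu = \delta$ and $(\ca \otimes 1) T_2^{-1} (\cu \otimes 1) = t^{-1}$.  As it contains $1_\one$, we get $C_r = H^{(2)} v_r$.  So \eqref{indiso} is surjective, and it is bijective by dimension.

    Finally, the vector $v = (v_r,1) \in C_r \oplus S^{(2r)}$ satisfies \eqref{wenzl}.  By the dimension bound, the surjection $H_{2r} v \to C_r$ is an isomorphism.  Hence $S^{(2r)}$ is a quotient of $C_r$.
\end{proof}

Call a partition \emph{even} if all its parts are even.  By a \emph{domino} we mean two adjacent boxes in the same row.  A partition $\kappa$ with exactly one odd part is obtained by adding a box to a unique even partition, and by removing a box from a unique even partition.  These two even partitions differ by a domino.

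\begin{prop} \label{even}
    We have $C_r = \bigoplus_\mu C^\mu$, where $\mu$ runs over the even partitions of $2r$ and $C^\mu \cong S^\mu$.
\end{prop}

\begin{proof}
    The case $r=0$ is trivial.  By induction and \eqref{indiso}, the restriction of $C_r$ to $H^{(2)}$ is the multiplicity-free sum of the $S^\kappa$ for which $\kappa \vdash 2r-1$ has exactly one odd part.  By the branching rule, it suffices to show that only even partitions occur in $C_r$.

    Suppose that $\mu$ occurs and is not even.  Removing any removable box leaves exactly one odd part.  So $\mu$ has two odd parts and no removable box in a row of even length.  This forces $\mu = (2r-k,k)$ with $k$ odd.  Let $a_k$ be the multiplicity of $(2r-k,k)$ in $C_r$.  Counting the occurrences of $(2r-1-k,k)$ in the restriction gives $a_k + a_{k+1} = 1$ for $0 \le k < r$.  Since $a_0 \ne 0$ by Lemma~\ref{ind}, we have $a_k = 0$ for all odd $k$.
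\end{proof}

\subsection{The action of cups and caps}

The next identity is the heart of the paper.

\begin{lem} \label{key}
    Let $L = T_1 \dotsm T_{2r-1} T_{2r-1} \dotsm T_1$.  For all $g \in C_r$,
    \begin{equation} \label{keyeq}
        (1 - \rho^{-2} L^{-1}) g = z t^{-1} \sum_{k=1}^{2r-1} b_k (\cu \otimes 1) (\ca \otimes 1) b_k^* g.
    \end{equation}
\end{lem}

\begin{proof}
    Let $W = V^{2r-1}$, so that $L = \beta_{W,V} \beta_{V,W}$.  By duality, every $f \colon \one \to W \otimes V$ has the form $(h \otimes 1_V) \cu$ with $h \colon V \to W$.  Naturality of $x$ and \eqref{rel2} give
    \[
        x_W f = (h \otimes 1_V) x_V \cu = \rho^{-1} f.
    \]
    Take $f = \beta_{W,V}^{-1} g$, and write $Q_U = \beta_{U,V^*} \beta_{V^*,U}$ for any object $U$.  By the definition of $x_W$, we obtain
    \begin{equation} \label{wrap}
        (\varphi \otimes 1) Q_W (\varphi^{-1} \otimes 1) g = \rho^{-2} L^{-1} g.
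    \end{equation}
    The last relation in \eqref{rot}, after sliding $\eta$ and $\epsilon$ across $U$, gives
    \[
        Q_{U \otimes V} = Q_U \otimes 1_V - z t^{-1} (1 \otimes \beta_{U,V}^{-1}) (\eta \epsilon \otimes 1_U) (1 \otimes \beta_{V,U}^{-1}).
    \]
    For $U = V^{k-1}$, the two braids in the last term are $b_k$ and $b_k^*$.  Summing over $1 \le k \le 2r-1$ and substituting into \eqref{wrap} proves the lemma.
\end{proof}

Call a domino \emph{critical} if its right-hand box has content $1-d$.

\begin{prop}[Domino rule] \label{domino}
    Let $\mu$ be an even partition.
    \begin{enumerate}
        \item The Hecke module generated by $(\cu \otimes 1) C^\mu$ is the sum of the $C^{\mu'}$ with $\mu'$ obtained from $\mu$ by adding a domino.
        \item If $\mu \ne \varnothing$, then $(\ca \otimes 1) C^\mu$ is the sum of the $C^{\mu'}$ with $\mu'$ obtained from $\mu$ by removing a domino that is not critical.
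    \end{enumerate}
\end{prop}

\begin{proof}
    (a) By \eqref{indiso}, the $H^{(2)}$-module generated by $(\cu \otimes 1) C^\mu$ is the sum of the components of type $\mu + \square$.  Each lies in the $C^{\mu'}$ obtained by completing $\square$ to a domino.

    (b) Let $\square$ be a removable box of $\mu$, let $K \subseteq C^\mu$ be the $H^{(2)}$-component of type $\mu - \square$, and let $\mu'$ be $\mu$ minus the domino ending in $\square$.  As in (a), $K \subseteq \bigoplus_k b_k (\cu \otimes 1) C^{\mu'}$.  For $0 \ne g \in K$, the left-hand side of \eqref{keyeq} is
    \[
        \big( 1 - q^{-2(\ct(\square)+d-1)} \big) g.
    \]
    Since \eqref{indiso} is injective, we may compare the coefficients of $b_k$ on the two sides.  We find that the vectors $(\ca \otimes 1) b_k^* g$ lie in $C^{\mu'}$, and that they all vanish if and only if $\ct(\square) = 1-d$.  Now $b_k^* K = K$ and $C^{\mu'}$ is simple.  So $(\ca \otimes 1) K$ is zero if the domino is critical, and equals $C^{\mu'}$ otherwise.  Summing over $\square$ gives the result.
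\end{proof}

List the solutions $(m,n) \in \N^2$ of $m-2n = d$ in increasing order as $(m_j,n_j)$, $j \ge 1$, where $0 \in \N$.  Put
\[
    \nu^{(0)} = \varnothing, \qquad \nu^{(j)} = \big( (2n_j+2)^{m_j+1} \big) \quad (j \ge 1).
\]
These rectangles are strictly nested.  Their lower right corners are exactly the boxes of content $1-d$ in even-numbered columns.

\begin{theo} \label{chain}
    The nonzero submodules of $\DS(\one,-)$ are
    \[
        N_j := \bigoplus_{\mu \text{ even},\ \mu \supseteq \nu^{(j)}} C^\mu, \qquad j \in \N.
    \]
    They form a strictly decreasing chain, and $N_j$ is generated by $C^{\nu^{(j)}}$.
\end{theo}

\begin{proof}
    By Propositions~\ref{even} and~\ref{domino}, submodules correspond to sets of even partitions that are closed under adding dominoes and under removing noncritical dominoes.  The set of even $\mu \supseteq \nu^{(j)}$ is closed, and is the smallest closed set containing $\nu^{(j)}$.  Given an even $\mu$, let $j$ be maximal with $\nu^{(j)} \subseteq \mu$.  No domino of $\mu$ that lies outside $\nu^{(j)}$ and ends in an even-numbered column is critical.  So $C^\mu$ generates $N_j$.  Hence every submodule is a sum of members of the chain.
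\end{proof}

\section{Indecomposable objects}\label{sec:indec}

In this section we work in the additive Karoubi envelope $\Kar(\DS)$.  Its morphism spaces are finite dimensional, so it is Krull--Schmidt.  For a submodule $\cN$, let $\Ob(\cN)$ be the class of objects $X$ with $1_X \in \cN$.

We label objects as in \cite{CH17,SSS26a}.  For $\lambda \vdash r$, fix a primitive idempotent $\te_\lambda \in H_r$ of type $\lambda$, and write it as a sum of orthogonal primitive idempotents of $\End_{\DS}(V^r)$.  Exactly one summand $e_\lambda$ survives under $\pi$, and $\pi(e_\lambda) = \te_\lambda$.  Let $R(\lambda)$ be the image of $e_\lambda$.  The algebra $\End R(\lambda) = \kk e_\lambda \oplus e_\lambda J_r e_\lambda$ is local, so
\begin{equation} \label{unit}
    \pi(f) = \te_\lambda \quad \Longrightarrow \quad e_\lambda f e_\lambda \text{ is invertible in } \End R(\lambda).
\end{equation}

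\begin{lem} \label{indec}
    \begin{enumerate}
        \item \label{indec1} Every indecomposable summand of $V^s$ is isomorphic to some $R(\mu)$ with $|\mu| \le s$.
        \item \label{indec2} If $\cN$ is a submodule, $R(\lambda) \in \Ob(\cN)$ and $\lambda \subseteq \mu$, then $R(\mu) \in \Ob(\cN)$.
    \end{enumerate}
\end{lem}

\begin{proof}
    (a) Realize the summand $X$ as the image of a primitive idempotent $e \in \End_{\DS}(V^r)$, with $r$ minimal.  If $e \in J_r$, then $1_X$ is a sum of morphisms factoring through $V^{r-2}$.  One of them is invertible, contradicting minimality.  So $\pi(e) H_r \pi(e)$ is a nonzero quotient of a local algebra, and $\pi(e)$ is primitive.  After conjugating by a unit of $H_r$, we have $\pi(e) = \te_\mu$ for some $\mu \vdash r$.  By \eqref{unit}, $R(\mu)$ is a summand of $X$, and hence is isomorphic to $X$.

    (b) Let $s = |\mu|$.  The ideal $\pi(\cN(V^s,V^s))$ of $H_s$ contains $\pi(e_\lambda \otimes 1) = \te_\lambda \otimes 1$, which acts nontrivially on $S^\mu$.  So it contains $\te_\mu$, and \eqref{unit} gives $e_\mu \in \cN$.
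\end{proof}

To separate the objects $R(\lambda)$, we use central elements.  Let $x_i = x_{V^{i-1}} \otimes 1 \in \End_{\DS}(V^r)$ for $1 \le i \le r$.  These commute by naturality.  Define power series in $w$ by
\[
    \gamma(x) = \frac{1-wx}{1-wx^{-1}}, \qquad
    Z_r = \gamma(x_1) \dotsm \gamma(x_r), \qquad
    \chi_\lambda = \prod_{\square \in \lambda} \gamma \big( q^{2\ct(\square)+d-1} \big).
\]

\begin{lem} \label{central}
    If there is a nonzero morphism $R(\mu) \to R(\lambda)$, then $\chi_\mu = \chi_\lambda$.
\end{lem}

\begin{proof}
    In the notation of Lemma~\ref{dots}, put $y = x' x''$.  By \eqref{rel2}, $(y-1) \cu^\pm = 0$ and $\ca^\pm (y-1) = 0$.  By \eqref{rel1},
    \[
        T x' = x'' T^{-1} + z \cu^- \ca^-, \qquad x' T = T^{-1} x'' + z \cu^+ \ca^+.
    \]
    Hence
    \[
        [T,y] = z (\cu^- \ca^- x'' - x'' \cu^+ \ca^+) = 0, \qquad
        [T,x'+x''] = z (\cu^- \ca^- - \cu^+ \ca^+).
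    \]
    The second commutator is killed by $y-1$.  So $T$ commutes with $(y-1) p$ for every $p \in \kk[x'+x'',y^{\pm 1}]$.  Each coefficient of $\gamma(x') \gamma(x'') - 1$ has this form, being a symmetric Laurent polynomial that vanishes when the product of the variables is $1$.  Thus $\gamma(x') \gamma(x'')$ commutes with $T$ and fixes $\cu^\pm$ and $\ca^\pm$.

    By the naturality of $x$, it follows that $Z_s f = f Z_r$ for each generator $f \colon V^r \to V^s$ in Lemma~\ref{upward}\ref{upward1}, and hence for all $f$.  Since $x_1 = \rho$, \eqref{rel1} gives $\pi(x_i) = \rho L_i$.  So each coefficient of $Z_{|\lambda|} - \chi_\lambda$ acts nilpotently on $R(\lambda)$.  The same holds for $\mu$, and the lemma follows.
\end{proof}

A partition $\lambda \subseteq (b^a)$ is \emph{self-dual in $(b^a)$} if $\lambda_i + \lambda_{a+1-i} = b$ for $1 \le i \le a$.  Equivalently, its transpose satisfies $\lambda^t_i + \lambda^t_{b+1-i} = a$ for $1 \le i \le b$.

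\begin{prop} \label{brick}
    If $j \ge 1$ and $\lambda$ is self-dual in $\nu^{(j)}$, then $\End R(\lambda) = \kk e_\lambda$.
\end{prop}

\begin{proof}
    Let $r = |\lambda|$.  The space $e_\lambda J_r e_\lambda$ is spanned by morphisms factoring through $V^{r-2}$.  By Lemmas~\ref{indec}\ref{indec1} and~\ref{central}, it suffices to show that $\chi_\mu = \chi_\lambda$ implies $|\mu| \ge |\lambda|$.

    Since $q$ has infinite order, the zeros and poles of $\chi_\mu$ determine
    \[
        \sum_{\square \in \mu} \big( \xi^{2\ct(\square)+d-1} - \xi^{-(2\ct(\square)+d-1)} \big) \in \Z[\xi^{\pm 1}].
    \]
    Fix a large $l$, and put $p_i(\mu) = 2\mu_i - 2i + d$ for $1 \le i \le l$.  These integers are distinct.  After multiplication by $\xi - \xi^{-1}$, the sum above telescopes along rows to $\sum_i (\xi^{p_i(\mu)} + \xi^{-p_i(\mu)})$, minus a term independent of $\mu$.  Hence the multisets $\{|p_i(\mu)|\}$ and $\{|p_i(\lambda)|\}$ agree.

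    Self-duality gives $p_i(\lambda) + p_{m_j+2-i}(\lambda) = 0$ for $i \le m_j+1$, while $p_i(\lambda) = d-2i < 0$ for larger $i$.  So a nonzero absolute value that occurs once has a negative sign for $\lambda$.  An absolute value that occurs twice has both signs, for $\mu$ as well as for $\lambda$.  Therefore $\sum_i p_i(\mu) \ge \sum_i p_i(\lambda)$, which says that $|\mu| \ge |\lambda|$.
\end{proof}

\section{Classification of submodules}\label{sec:class}

We now assemble the classification.  Call a class of objects of $\Kar(\DS)$ \emph{thick} if it is closed under isomorphisms, finite direct sums, direct summands and the action of $\Kar(\OS)$.  Thick classes correspond to those submodules of the split Grothendieck group that are spanned by classes of indecomposable objects.

We need two consequences of the Littlewood--Richardson rule; see \cite[Lem.~1.2.3]{Cou18}.
\begin{enumerate}[label=(LR\arabic*)]
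    \item \label{LR1} If $c^\kappa_{\mu\mu} \ne 0$ and $\kappa \supseteq (b^a)$, then $\mu^t_i + \mu^t_{b+1-i} \ge a$ for $1 \le i \le b$.
    \item \label{LR2} If $\lambda$ is self-dual in $(b^a)$, then $c^{(b^a)}_{\lambda\lambda} = 1$.
\end{enumerate}

When $\kk$ is an extension of the rational function field $\Q(q)$ and $m-2n=d$, there is a strict morphism of $\OS$-modules $\bR^{m,2n}$ from $\DS$ to the category of tensor modules over the iquantum superalgebra $\mathrm{U}^\imath_\sigma(m|2n)$; see \cite[Th.~6.4]{SSS25}.  We use the same symbol for its extension to $\Kar(\DS)$.  On $H_r$ it gives the usual action on the $r$-th tensor power of the natural $U_q(\mathfrak{gl}(m|2n))$-module.  So the hook theorem of quantum Schur--Weyl duality \cite[Th.~5.1]{Mit06} says that
\begin{equation} \label{hook}
    \bR^{m,2n}(\te_\lambda) = 0 \iff \lambda_{m+1} > 2n.
\end{equation}

\begin{theo}[{cf.\ \cite[Th.~8.9, Cor.~8.11]{SSS26a}}] \label{main}
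    Let $\kk$ be a field, let $q \in \kk^\times$ not be a root of unity, and let $d \in \Z$.  The nonzero $\Kar(\OS)$-submodules of $\Kar(\DS(q,q^d))$ form a chain
    \[
        \Kar(\DS) = \cM_0 \supsetneq \cM_1 \supsetneq \cM_2 \supsetneq \dotsb,
    \]
    and $\Ob$ is an isomorphism from the poset of all submodules to the poset of thick classes.  For $j \ge 1$, the following hold.
    \begin{enumerate}
        \item \label{main1} A morphism lies in $\cM_j$ if and only if it factors through a direct sum of objects $R(\mu)$ with
            \begin{equation} \label{ineq}
                \mu^t_i + \mu^t_{2n_j+3-i} > m_j \qquad \text{for } 1 \le i \le n_j+1.
            \end{equation}
        \item \label{main2} If $\kk$ is an extension of the rational function field $\Q(q)$, then $\cM_j = \ker \bR^{m_j,2n_j}$.
        \item \label{main3} The submodule $\cM_j$ is the only one that contains all morphisms $\one \to R(\nu^{(k)})$ for $k \ge j$, and no nonzero such morphism for $k<j$.
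        \item \label{main4} The submodule $\cM_j$ is generated by $e_{\nu^{(j)}}$, and also by $\te_{\nu^{(j)}}$.
    \end{enumerate}
\end{theo}

\begin{proof}
    A morphism of $\Kar(\DS)$ is a matrix of morphisms of $\DS$, and it lies in a submodule exactly when its entries do.  This identifies the submodules of $\Kar(\DS)$ with those of $\DS$.  Proposition~\ref{refl} and Theorem~\ref{chain} now give the chain, with $\cM_j = \Psi^{-1}(N_j)$.  By \eqref{bend},
    \begin{equation} \label{low}
        \cM_j(V^r,V^s) = 0 \qquad \text{if } r+s < |\nu^{(j)}|.
    \end{equation}
    Write $\nu = \nu^{(j)}$.

    \smallskip\noindent\emph{Parts \ref{main3} and \ref{main4}.}
    By the branching rule, $\Theta(\te_\nu) = (\te_\nu \otimes 1) \Theta(1)$ lies in $N_j$.  So $\te_\nu$ and $e_\nu = e_\nu \te_\nu$ lie in $\cM_j$.  By \eqref{low}, the ideal $J_{|\nu|}$ kills $C^\nu$, and thus $e_\nu C^\nu = \te_\nu C^\nu \ne 0$.  Since the simple Hecke module $C^\nu$ generates $N_j$, this proves \ref{main4}.  It also shows that there is a nonzero morphism $\one \to R(\nu^{(k)})$ for every $k$.  All such morphisms lie in $\cM_k \subseteq \cM_j$ when $k \ge j$, and none lies in $\cM_j$ when $k<j$, by \eqref{low}.  This proves \ref{main3}.

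    \smallskip\noindent\emph{Part \ref{main2}.}
    The kernel is a submodule.  By \eqref{hook}, it contains $\te_{\nu^{(j)}}$ but not $\te_{\nu^{(j-1)}}$.  So it contains $\cM_j$ but not $\cM_{j-1}$.

    \smallskip\noindent\emph{The map $\Ob$.}
    For a thick class $I$, the morphisms that factor through objects of $I$ form a submodule $\cN_I$.  Its objects are the summands of objects of $I$, so $\Ob(\cN_I) = I$.  By \ref{main4}, every submodule $\cN$ is generated by identity morphisms, so $\cN = \cN_{\Ob(\cN)}$.  Both constructions preserve inclusions.

    \smallskip\noindent\emph{Part \ref{main1}.}
    By the previous paragraph and Lemma~\ref{indec}\ref{indec1}, we must show that $e_\mu \in \cM_j$ if and only if \eqref{ineq} holds.  The anti-automorphism $T_i \mapsto T_{r-i}$ of $H_r$ preserves the type of a primitive idempotent.  Indeed, up to an inner automorphism it is the anti-automorphism fixing each $T_i$, and the latter fixes the central idempotents, which are polynomials in the commuting elements $L_i$.  Hence Lemma~\ref{upward}\ref{upward2} gives
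    \begin{equation} \label{count}
        \dim \te_\mu \cM_j(V^r,V^r) \te_\mu = \sum_{\kappa \text{ even},\ \kappa \supseteq \nu} c^\kappa_{\mu\mu}
        \qquad \text{for } \mu \vdash r.
    \end{equation}
    If $e_\mu \in \cM_j$, then this number is nonzero, and \ref{LR1} gives \eqref{ineq}.

    Conversely, suppose that \eqref{ineq} holds.  As in \cite{SSS26a}, the formulas
    \[
        \lambda^t_i = \min(\mu^t_i, m_j+1), \qquad
        \lambda^t_{2n_j+3-i} = m_j+1-\lambda^t_i \qquad (1 \le i \le n_j+1)
    \]
    define a partition $\lambda \subseteq \mu$ that is self-dual in $\nu$.  Let $r = |\lambda| = |\nu|/2$.  By \eqref{count} and \ref{LR2}, there is a nonzero $f \in \te_\lambda \cM_j(V^r,V^r) \te_\lambda$.  By \eqref{low}, $J_r f = 0 = f J_r$.  Since $\te_\lambda - e_\lambda \in J_r$, we get $f = e_\lambda f e_\lambda$.  By Proposition~\ref{brick}, $f$ is a nonzero multiple of $e_\lambda$.  So $e_\lambda \in \cM_j$, and Lemma~\ref{indec}\ref{indec2} gives $e_\mu \in \cM_j$.
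\end{proof}

\begin{cor}[{\cite[Cor.~8.13]{SSS26a}}]
    Suppose that $\kk$ is an extension of the rational function field $\Q(q)$, and let $m,n \in \N$.  Then $\bR^{m,2n}$ induces an equivalence of module categories from
    \[
        \Kar \big( \DS(q,q^{m-2n}) / \langle e_{((2n+2)^{m+1})} \rangle \big)
    \]
    to the category of tensor modules over $\mathrm{U}^\imath_\sigma(m|2n)$.
\end{cor}

\begin{proof}
    The induced functor is faithful by parts \ref{main2} and \ref{main4} of Theorem~\ref{main}, and it is full because $\bR^{m,2n}$ is full \cite[Th.~8.1]{SSS25}.  Tensor modules are by definition direct sums of summands of objects in its image.
\end{proof}

\end{document}
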